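\documentclass[11pt, leqno]{article}
\usepackage{a4, indentfirst, amsmath, amssymb}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Rem}[Th]{Remark}

\def\d{\,\mathrm{d}}
\def\la{\langle}
\def\ra{\rangle}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\Nu{\mathrm{Nu}}
\def\Ra{\mathrm{Ra}}
\def\Pra{\mathrm{Pr}}
\def\Pe{\mathrm{Pe}}
\def\dv{\mathrm{div}\,}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}

\begin{center}
{\huge Heat transport by steady convection rolls between rigid plates}\\[1em]
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We show that steady convection rolls between no-slip plates cannot reach the ultimate scaling $\Nu\sim\Ra^{1/2}$. By a roll we mean a plane flow whose streamlines meet each horizontal line a bounded number of times per period. At every Prandtl number we prove $\Nu\lesssim \Ra^{1/4}$ for a fixed period, which is the predicted exponent, and $\Nu\lesssim\Ra^{3/8}$ uniformly in the period. Both bounds come from a general estimate for the flux of an advected scalar. The same estimate gives Batchelor's torque law for Taylor vortices as an upper bound. With a matching construction it also shows that the optimal wall-to-wall transport by rolls is of order $\Pe^{6/11}$.
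\end{abstract}

\section{Introduction}

We study smooth solutions of the steady Boussinesq system
\be\label{RB}
\left\{
\begin{array}{ll}
\Pra^{-1}(u\cdot\nabla)u+\nabla p=\Delta u+\Ra\,T e_2,\quad \dv u=0 & \mbox{in }\Omega,\\
u\cdot\nabla T=\Delta T & \mbox{in }\Omega,\\
u=0,\quad T=1-y & \mbox{on }\partial\Omega,
\end{array}\right.
\ee
where $\Omega=(\R/\Gamma\Z)\times(0,1)$ has coordinates $(x,y)$, $\Gamma>0$ is the horizontal period, and $\Ra,\Pra>0$ are the Rayleigh and Prandtl numbers. The heat carried across the layer is measured by the {\em Nusselt number}
$$
\Nu:=1+\frac1\Gamma\int_\Omega u_2T\d x\d y .
$$
There are two competing predictions for large $\Ra$: the {\em classical} law $\Nu\sim\Ra^{1/3}$ of Malkus \cite{Malkus}, and the {\em ultimate} law $\Nu\sim\Ra^{1/2}$, up to logarithms, of Kraichnan \cite{Kraichnan}. Howard \cite{Howard} and Doering and Constantin \cite{DC} proved $\Nu\lesssim\Ra^{1/2}$. The exponent was lowered for stress-free plates by Whitehead and Doering \cite{WD}, and for infinite or very large $\Pra$ by several authors; see Otto and Seis \cite{OS} and Choffrut, Nobili and Otto \cite{CNO}.

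The basic nontrivial solutions of (\ref{RB}) are rolls. They were analysed by formal asymptotics by Robinson \cite{Robinson} and Deguchi \cite{Deguchi}, and computed by Waleffe, Boonkasame and Smith \cite{WBS}, Sondak, Smith and Waleffe \cite{SSW}, and Wen, Goluskin and Doering \cite{WGD}. These studies point to $\Nu\sim\Ra^{1/4}$ when $\Gamma$ and $\Pra$ are fixed, and to $\Nu\sim\Ra^{1/3}$ when $\Gamma$ is optimized. The optimized rolls of \cite{WGD} carry more heat than the turbulent flows in the experiments and simulations with which they are compared there. So it matters whether rolls can enter the ultimate regime beyond the computed range.

As far as we know, for rigid plates and fixed $\Pra$ no exponent below $1/2$ has been proved for rolls. Souza, Tobasco and Doering \cite{STD} obtained a conditional bound which corresponds to the exponent $3/8$, but it assumes that the fields are products of a function of $x$ and a function of $y$. Solutions of (\ref{RB}) are not expected to have this form. We use only a topological property of rolls.

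Write $u=(\partial_y\psi,-\partial_x\psi)$ with $\psi=0$ on $\{y=0\}$. Let $n\geq2$ and $I\subset(0,1)$. We say that $u$ has {\em crossing number at most $n$ on $I$} if
\be\label{cross}
\#\{x\in\R/\Gamma\Z\mid \psi(x,y)=s\}\leq n\quad\mbox{ for all } y\in I \mbox{ and a.a. } s\in\R .
\ee
We omit $I$ when $I=(0,1)$. Condition (\ref{cross}) holds if the vertical velocity changes sign at most $n$ times per period at each height. A pair of counter-rotating rolls with one updraft and one downdraft has $n=2$, and larger $n$ allows for corner eddies and other secondary vortices. Nothing is assumed about the size, speed or symmetry of these structures.

\begin{Th}\label{main}
Let $(u,p,T)$ solve {\em (\ref{RB})} and let $u$ have crossing number at most $n$. Then, for all $\Ra,\Pra,\Gamma>0$,
\begin{eqnarray}
\label{quarter}\Nu&\leq&\max\left\{64,\ 20\,(n/\Gamma)^{1/2}\,\Ra^{1/4}\right\},\\
\label{threeeighths}\Nu&\leq&\max\left\{64,\ 8\,n^{1/2}\,\Ra^{3/8}\right\}.
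\end{eqnarray}
If moreover $\int_0^\Gamma u_1(x,y)\d x=0$ for all $y$, as is the case for mirror symmetric rolls, then with an absolute constant $C$
\be\label{prandtl}
\Nu\leq Cn\left(1+\Ra^{5/16}+\Pra^{-2/11}\Ra^{4/11}\right).
\ee
If {\em (\ref{cross})} is assumed only on $I=(1/4,1/2)$, so that the flow near the plates is unrestricted, then
\be\label{third}
\Nu\leq\max\left\{64,\ 13\,(n/\Gamma)^{2/3}\,\Ra^{1/3}\right\}.
\ee
\end{Th}
Estimate (\ref{quarter}) is the upper bound in the predicted one-quarter law. By (\ref{threeeighths}), no family of rolls with bounded crossing number is ultimate, however $\Gamma$ and $\Pra$ depend on $\Ra$. Read in the other direction, (\ref{quarter}) applies to every solution of (\ref{RB}): if $\Nu>64$, then some level line of $\psi$ crosses some horizontal line at least $\Nu^2/(400\,\Ra^{1/2})$ times per unit length. Thus fine structure, such as that of the branching flows of Doering and Tobasco \cite{DT}, is necessary for ultimate transport.

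The theorem has two limitations. First, the bounded crossing number is our definition of a roll, and we do not prove that it persists along a given bifurcation branch. Second, we do not reach the exponent $1/3$ for all periods at fixed $\Pra$. It follows from (\ref{quarter}) if $\Gamma\gtrsim\Ra^{-1/6}$, and from (\ref{prandtl}) if $\Pra\gtrsim\Ra^{1/6}$. For the periods $\Gamma\sim\Ra^{-1/5}$ reported as optimal in \cite{WGD} we get $7/20$.

Section 2 contains a flux estimate for scalars advected by plane flows with bounded crossing number. In Section 3 we show that this estimate is sharp, by finding the order of the optimal wall-to-wall transport for every period $\Gamma\leq1$. In Section 4 we turn to the equations of motion. There we bound the torque of Taylor vortices, estimate the dissipation near a plate, and finally prove Theorem \ref{main}.

\medskip
\noindent{\bf Notation}\\
\indent For a function $f$ on $\Omega$ we put
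$$
\overline f(y):=\frac1\Gamma\int_0^\Gamma f(x,y)\d x,\qquad \la f\ra:=\int_0^1\overline f(y)\d y,\qquad \|f\|:=\la |f|^2\ra^{1/2}.
$$
The indicator function of a set $A$ is ${\bf 1}_A$. For a velocity field $u$ and $h\in(0,1]$ we put $E(h):=\la|\nabla u|^2{\bf 1}_{\{y<h\}}\ra$. We write $a\lesssim b$ if $a\leq Cb$. In the proofs $C$ is an absolute constant unless we say otherwise.

\section{Flux estimate for flows with bounded crossing number}

In this section $u$ and $q$ are vector fields and $T$ is a function, all smooth on $\overline\Omega$. No equation of motion is imposed. We assume the following.\\[0.5em]
$({\cal H}_1)$ \parbox[t]{135mm}{$u=(\partial_y\psi,-\partial_x\psi)$, where $\psi=\partial_y\psi=0$ on $\{y=0\}$.}\\[0.5em]
$({\cal H}_2)$ \parbox[t]{135mm}{$|T|\leq1$ and $\dv(Tu+q)=0$. In particular the {\em flux} $\Phi:=\overline{Tu_2+q_2}\,(y)$ does not depend on $y$.}\\[0.5em]
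$({\cal H}_3)$ \parbox[t]{135mm}{$\|q\|^2\leq K|\Phi|$ for some $K\geq1$.}

\begin{Rem}\label{heat}{\em
Let $u$ be divergence free and vanish on $\partial\Omega$, and let $T$ solve
\be\label{AD}
u\cdot\nabla T=\Delta T\ \mbox{ in }\Omega,\qquad T=1-y\ \mbox{ on }\partial\Omega .
\ee
Since $\overline{u_2}=0$, the stream function is periodic and $({\cal H}_1)$ holds. The maximum principle gives $0\leq T\leq1$, so $({\cal H}_2)$ holds with $q=-\nabla T$ and $\Phi=\Nu$. Multiplying (\ref{AD}) by $T$ we get $\|\nabla T\|^2=\Nu$, which is $({\cal H}_3)$ with $K=1$.

The function $\theta:=T-1+y$ satisfies $\|\nabla\theta\|^2=\la u_2\theta\ra=\Nu-1$. As $\overline{u_2}=0$, Wirtinger's inequality in $x$ gives $\la u_2\theta\ra\leq(\Gamma/2\pi)^2\|\nabla u\|\,\|\nabla\theta\|$. Hence
\be\label{narrow}
0\leq \Nu-1\leq(\Gamma/2\pi)^4\|\nabla u\|^2 .
\ee}
\end{Rem}

We shall compute $\Phi$ with a test function supported where both $y$ and $|\psi|$ are small. Test functions that are constant along streamlines are a known tool for cellular flows; see Fannjiang and Papanicolaou \cite{FP}, Heinze \cite{Heinze}, and Novikov, Papanicolaou and Ryzhik \cite{NPR}. In those papers the flow pattern is fixed. Here it is unknown, so the estimate may depend on it only through $n$ and $E$.

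\begin{Prop}\label{test}
Let $0<h\leq1/2$ and let $u$ have crossing number at most $n$ on $(h/2,h)$. Then, for every $c>0$,
$$
|\Phi|\leq\frac{nc}{\Gamma}+\|q\|\left(\sqrt{\frac2h}+\frac{2}{\sqrt c}\,\big(hE(2h)\big)^{1/4}\right).
$$
\end{Prop}

\begin{Lem}\label{band}
For $0<h\leq1/2$ and $c>0$ one has
$$
\la|u|^2{\bf 1}_{\{y<h,\ |\psi|<c\}}\ra\leq4c\,\big(hE(2h)\big)^{1/2}.
$$
\end{Lem}
{\bf Proof:} Put $X(s):=\max\{-c,\min\{s,c\}\}$. Let $\zeta(y)$ be equal to $1$ on $[0,h]$, equal to $0$ on $[2h,1]$, and affine in between. Since $X(\psi)=0$ on $\{y=0\}$, integration by parts gives
$$
\la\zeta|\nabla\psi|^2{\bf 1}_{\{|\psi|<c\}}\ra=\la\zeta\,\nabla X(\psi)\cdot\nabla\psi\ra=-\la\zeta X(\psi)\Delta\psi\ra-\la\zeta'X(\psi)\,u_1\ra .
$$
We have $|X|\leq c$, $|\Delta\psi|\leq\sqrt2\,|\nabla u|$ and $\int_0^1|\zeta'|\d y=1$. By $({\cal H}_1)$,
$$
|u_1(x,y)|\leq\int_0^{2h}|\nabla u(x,t)|\d t\quad\mbox{ for } y\leq2h .
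$$
Therefore the right-hand side of the identity is at most $(\sqrt2+1)\,c\,\la|\nabla u|{\bf 1}_{\{y<2h\}}\ra$. By the Cauchy--Schwarz inequality this does not exceed $(2+\sqrt2)\,c\,(hE(2h))^{1/2}$. \hfill$\square$

\medskip
\noindent{\bf Proof of Proposition \ref{test}:} Put $\chi(s):=\max\{1-|s|/c,0\}$. Let $\eta(y)$ be equal to $1$ on $[0,h/2]$, equal to $0$ on $[h,1]$, and affine in between. The Lipschitz function $\varphi:=\eta\,\chi(\psi)$ equals $1$ on the lower plate and $0$ on the upper one. By $({\cal H}_2)$ and $u\cdot\nabla\psi=0$,
\be\label{identity}
-\Phi=\la(Tu+q)\cdot\nabla\varphi\ra=\la\eta'\,T\chi(\psi)u_2\ra+\la q\cdot\nabla\varphi\ra .
\ee
For $y\in(h/2,h)$ the one-dimensional area formula and (\ref{cross}) yield
$$
\int_0^\Gamma\chi(\psi)|\partial_x\psi|\d x=\int_\R\chi(s)\,\#\{x\mid\psi(x,y)=s\}\d s\leq nc .
$$
So the first term on the right of (\ref{identity}) has modulus at most $nc/\Gamma$. Next,
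$$
|\nabla\varphi|\leq|\eta'|+c^{-1}|u|\,{\bf 1}_{\{y<h,\ |\psi|<c\}}\quad\mbox{ a.e. in }\Omega .
$$
By Lemma \ref{band}, $\|\nabla\varphi\|\leq(2/h)^{1/2}+2c^{-1/2}(hE(2h))^{1/4}$, which bounds the second term. \hfill$\square$

\medskip
A suitable choice of $c$ gives the form of the estimate used in the rest of the paper.

\begin{Th}\label{flux}
Suppose that $|\Phi|\geq64K$ and $32K/|\Phi|\leq h\leq1/2$. If $u$ has crossing number at most $n$ on $(h/2,h)$, then
\be\label{four}
|\Phi|^4\leq2^{12}K^2(n/\Gamma)^2\,h\,E(2h).
\ee
In particular, if $u$ has crossing number at most $n$, then
\be\label{five}
|\Phi|^5\leq2^{17}K^3(n/\Gamma)^2\,E\big(64K/|\Phi|\big).
\ee
\end{Th}
{\bf Proof:} Use Proposition \ref{test} with $c=\Gamma|\Phi|/(4n)$. Then $nc/\Gamma=|\Phi|/4$. By $({\cal H}_3)$ and the lower bound on $h$ we also have $\|q\|(2/h)^{1/2}\leq|\Phi|/4$. Consequently
$$
\frac{|\Phi|}{2}\leq 2\left(\frac{K|\Phi|}{c}\right)^{1/2}\big(hE(2h)\big)^{1/4}=4\left(\frac{Kn}{\Gamma}\right)^{1/2}\big(hE(2h)\big)^{1/4}.
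$$
This is (\ref{four}), and (\ref{five}) is the case $h=32K/|\Phi|$. \hfill$\square$

\section{Wall-to-wall transport by rolls}

The wall-to-wall problem of Hassanzadeh, Chini and Doering \cite{HCD} asks for the largest Nusselt number in (\ref{AD}) when $\|\nabla u\|\leq\Pe$. Branching flows reach $\Pe^{2/3}$ up to a logarithm \cite{DT}. The numerical optimizers of \cite{STD} give an exponent close to $0.54$, and the conditional bound of \cite{STD} for product fields has the exponent $6/11$. We show that $6/11$ is the exact exponent among all flows with bounded crossing number.

Let ${\cal N}_n(\Pe,\Gamma)$ be the supremum of $\Nu$ in (\ref{AD}) over all smooth divergence free fields $u$ that vanish on $\partial\Omega$, have crossing number at most $n$, and satisfy $\|\nabla u\|\leq\Pe$. Put
$$
M(\Pe,\Gamma):=\min\left\{(\Pe/\Gamma)^{2/5},\ \Gamma^4\Pe^2\right\}.
$$

\begin{Th}\label{w2w}
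Let $n\geq2$.\\
{\em (i)} For $0<\Gamma\leq1$ and $\Pe>0$,
$$
1+M(\Pe,\Gamma)\lesssim{\cal N}_n(\Pe,\Gamma)\lesssim n^{2/5}\big(1+M(\Pe,\Gamma)\big).
$$
The upper bound holds for all $\Gamma>0$.\\
{\em (ii)} For $\Pe\geq1$,
$$
\Pe^{6/11}\lesssim\sup_{\Gamma>0}{\cal N}_n(\Pe,\Gamma)\lesssim n^{2/5}\Pe^{6/11}.
$$
\end{Th}

For the lower bound we need a simple form of the variational principle of \cite{DT}.

\begin{Lem}\label{dual}
Let $u$ and $T$ be as in Remark {\em\ref{heat}}. If $\xi$ is smooth and vanishes on $\partial\Omega$, and $F$ is a smooth field with $\dv F=u\cdot\nabla\xi$, then
$$
|\la u_2\xi\ra|\leq(\Nu-1)^{1/2}\big(\|\nabla\xi\|+\|F\|\big).
$$
\end{Lem}
{\bf Proof:} We have $u_2=u\cdot\nabla\theta-\Delta\theta$, and $\theta=0$ on $\partial\Omega$. Hence
$$
\la u_2\xi\ra=-\la\theta\,\dv F\ra+\la\nabla\theta\cdot\nabla\xi\ra=\la\nabla\theta\cdot(F+\nabla\xi)\ra .
$$
It remains to recall that $\|\nabla\theta\|^2=\Nu-1$. \hfill$\square$

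\medskip
\noindent{\bf Proof of Theorem \ref{w2w}:} (i) The upper bound follows from (\ref{five}) with $K=1$ and from (\ref{narrow}).

For the lower bound put
$$
k:=2\pi/\Gamma\geq2\pi,\qquad m:=\max\{k^{3/2},(k\,\Pe)^{2/5}\},\qquad\lambda:=k^2/m .
$$
Then $m\geq4$ and $\lambda\leq m$. Choose a smooth $\rho:[0,1]\to[0,1]$ which vanishes near $0$ and $1$, equals $1$ on $[1/m,1-1/m]$, and satisfies $|\rho'|\lesssim m$ and $|\rho''|\lesssim m^2$. Let
$$
a(y):=1+\sqrt\lambda\,\tanh\big(\sqrt\lambda\,y(1-y)\big).
$$
Since $\frac12\min\{t,1\}\leq\tanh t\leq\min\{t,1\}$ for $t\geq0$, we have $a^2\lesssim1+\lambda$ and $a^{-2}\lesssim(1+\lambda y(1-y))^{-2}+\lambda^{-1}$. Also $a\leq2$ on the support of $\rho'$. Direct differentiation and integration give
\be\label{abounds}
|a'|\leq\lambda,\qquad|a''|\lesssim\lambda+\lambda^{3/2},\qquad\int_0^1a^{-2}\d y\lesssim\frac1\lambda,\qquad\int_0^1\Big(\frac{a'}{a}\Big)^2\d y\lesssim\lambda .
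\ee
Define
$$
\psi:=-\frac mk\,\rho a\sin kx,\qquad u:=(\partial_y\psi,-\partial_x\psi),\qquad\xi:=\frac\rho a\cos kx .
$$
The field $u$ has crossing number at most $2$, and $\la u_2\xi\ra=\frac m2\int_0^1\rho^2\d y\geq m/4$. Moreover
$$
u\cdot\nabla\xi=m\rho\rho'-m\rho^2\frac{a'}{a}\cos2kx=\dv F,\qquad
F:=\Big(-\frac{m}{2k}\,\rho^2\frac{a'}{a}\sin2kx,\ \frac m2(\rho^2-1)\Big).
$$
By (\ref{abounds}) and $a\geq1$,
$$
\|F\|^2\lesssim\frac{m^2\lambda}{k^2}+m\lesssim m,\qquad\|\nabla\xi\|^2\lesssim\frac{k^2}{\lambda}+m+\lambda\lesssim m .
$$
Finally $\int_0^1|(\rho a)''|^2\d y\lesssim m^3$, and $k^4(1+\lambda)\leq2m^3$ because $k\leq m^{2/3}$. So, with an absolute constant $C_0\geq1$,
$$
\|\nabla u\|^2=\|\Delta\psi\|^2=\frac{m^2}{2k^2}\int_0^1|(\rho a)''-k^2\rho a|^2\d y\leq C_0\,\frac{m^5}{k^2}.
$$
Put $\sigma:=k\,\Pe/(C_0m^5)^{1/2}$. Then $\sigma\leq1$ and $\|\nabla(\sigma u)\|\leq\Pe$. Lemma \ref{dual}, applied to $\sigma u$, $\xi$ and $\sigma F$, yields
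$$
{\cal N}_2(\Pe,\Gamma)-1\gtrsim\sigma^2m=\frac{k^2\Pe^2}{C_0m^4}=\frac1{C_0}\min\left\{\frac{\Pe^2}{k^4},\ (k\,\Pe)^{2/5}\right\}\gtrsim M(\Pe,\Gamma).
$$
\indent (ii) For every $\Gamma>0$,
$$
M(\Pe,\Gamma)\leq\big((\Pe/\Gamma)^{2/5}\big)^{10/11}\big(\Gamma^4\Pe^2\big)^{1/11}=\Pe^{6/11},
$$
with equality for $\Gamma=\Pe^{-4/11}\leq1$. Thus (ii) follows from (i). \hfill$\square$

\section{Taylor vortices and convection rolls}

We now apply Section 2 to solutions of the equations of motion, starting with the flow between rotating cylinders.

Fix radii $0<r_1<r_2=r_1+1$. Let $v=(v_r,v_\vartheta,v_z)$ be a smooth, steady, axisymmetric solution of the Navier--Stokes equations with unit viscosity in $\{r_1<r<r_2\}$. The velocity and the pressure are $\Gamma$-periodic in $z$, and $v=\omega_ir_ie_\vartheta$ for $r=r_i$. Put $\mathrm{Re}:=\max_ir_i^2|\omega_i|>0$ and $L:=rv_\vartheta$. The torque per unit length is $2\pi G$, where
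$$
G:=\frac1\Gamma\int_0^\Gamma\big(rv_rL-r^3\partial_r(L/r^2)\big)\d z .
$$
The general bound for large $\mathrm{Re}$ is of order $\mathrm{Re}^2$, see Nickerson \cite{Nickerson}. For steady vortices of fixed wavelength Batchelor \cite{Batchelor} predicted the order $\mathrm{Re}^{3/2}$. In the coordinates $x=z$, $y=r-r_1$ the field $u:=(rv_z,rv_r)$ is divergence free on $\Omega$. It has crossing number at most $n$ if $v_r$ changes sign at most $n$ times per period at each radius.

\begin{Th}\label{taylor}
If $u$ has crossing number at most $n$, then with a constant $C$ depending only on $r_1$,
$$
|G|\leq C\left(\mathrm{Re}+n^{1/2}\min\left\{\Gamma^{-1/2}\,\mathrm{Re}^{3/2},\ \mathrm{Re}^{7/4}\right\}\right).
$$
\end{Th}
{\bf Proof:} In this proof constants may depend on $r_1$, and $\nabla$ and $\mathrm{div}$ act in the variables $(x,y)$. The azimuthal equation reads
$$
\dv\big(Lu-r^3\nabla(L/r^2)\big)=0 .
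$$
Since $r^3\nabla(L/r^2)=r\nabla L-2Le_2$, it has no zeroth order term, and the maximum principle gives $|L|\leq\mathrm{Re}$. So $({\cal H}_1)$ and $({\cal H}_2)$ hold with
$$
T:=L/\mathrm{Re},\qquad q:=-r^3\nabla(L/r^2)/\mathrm{Re},\qquad\Phi=G/\mathrm{Re}.
$$
The energy identity equates the dissipation with the power supplied by the cylinders:
$$
\left\la r\Big(|\nabla v_r|^2+|\nabla v_z|^2+\frac{v_r^2}{r^2}\Big)+r^3|\nabla(L/r^2)|^2\right\ra=(\omega_1-\omega_2)G .
$$
Its right-hand side is at most $2r_1^{-2}\mathrm{Re}^2|\Phi|$. Together with Poincar\'e's inequality in $y$, this gives $K=K(r_1)\geq1$ such that $({\cal H}_3)$ holds and $\|\nabla u\|^2\leq K\,\mathrm{Re}^2|\Phi|$.

If $|\Phi|<64K$, there is nothing to prove. Otherwise (\ref{five}) gives
\be\label{torque}
|\Phi|\lesssim(n/\Gamma)^{1/2}\,\mathrm{Re}^{1/2}.
\ee
In this case also $|\la q_2\ra|\leq(K|\Phi|)^{1/2}\leq|\Phi|/8$. Since $\overline{u_2}=0$ and $\partial_xT=-q_1/r$, Wirtinger's inequality yields
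$$
\tfrac78|\Phi|\leq|\la Tu_2\ra|\lesssim\Gamma^2\|q\|\,\|\nabla u\|\lesssim\Gamma^2\,\mathrm{Re}\,|\Phi| .
$$
Hence $\Gamma^{-1}\lesssim\mathrm{Re}^{1/2}$, and (\ref{torque}) implies both asserted bounds. \hfill$\square$

\medskip
We return to (\ref{RB}). Multiplication of the momentum equation by $u$ gives
\be\label{energy}
\|\nabla u\|^2=\Ra\,(\Nu-1)\leq P:=\Ra\,\Nu .
\ee

\begin{Rem}{\em
With $\Pe^2=\Ra\,\Nu$, the law $\Nu\sim\Pe^{6/11}$ becomes $\Nu\sim\Ra^{3/8}$. By Theorem \ref{w2w}, the exponent in (\ref{threeeighths}) is therefore the best that (\ref{cross}), (\ref{AD}) and (\ref{energy}) can give. To lower it we use the fact that (\ref{five}) involves only the dissipation near a plate. In narrow rolls buoyancy does most of its work far from the plates, and the momentum equation limits how much of that work can be carried to them.}
\end{Rem}

\begin{Lem}\label{local}
Let $(u,p,T)$ solve {\em (\ref{RB})} with $\Gamma\leq1$ and $\overline{u_1}\equiv0$. Then
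$$
E(\Gamma)\lesssim\Gamma P+\Pra^{-1}\Gamma^3P^{3/2}.
$$
\end{Lem}
{\bf Proof:} We use a discrete form of the comparison argument of Ladyzhenskaya and Solonnikov \cite{LS}. Let $J$ be the integer part of $1/\Gamma$, so that $J\geq1$ and $J\Gamma\geq1/2$. Put $E_j:=E(j\Gamma)$ for $1\leq j\leq J$.

Fix $1\leq j<J$. Let $D_j:=E_{j+1}-E_j$ and $S:=(\R/\Gamma\Z)\times(j\Gamma,(j+1)\Gamma)$, so that $\int_S|\nabla u|^2=\Gamma D_j$. Both $u$ and $\psi$ have zero mean on each horizontal line. The Poincar\'e and Sobolev inequalities on a square of side $\Gamma$ therefore give
\be\label{sobolev}
\Gamma^{-1}\|\psi\|_{L^s(S)}\lesssim\|u\|_{L^s(S)}\lesssim\Gamma^{2/s}(\Gamma D_j)^{1/2},\qquad s=2,3 .
\ee
Choose a smooth nonincreasing $\eta(y)$, equal to $1$ for $y\leq j\Gamma$ and to $0$ for $y\geq(j+1)\Gamma$, with $|\eta'|\lesssim\Gamma^{-1}$ and $|\eta''|\lesssim\Gamma^{-2}$. The field
$$
V:=\big(\partial_y(\eta\psi),-\partial_x(\eta\psi)\big)=\eta u+\eta'\psi\,e_1
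$$
is divergence free and vanishes on $\partial\Omega$. The matrix $W:=\nabla V-\eta\nabla u$ vanishes outside $S$, and $|W|\lesssim\Gamma^{-1}|u|+\Gamma^{-2}|\psi|$. Multiplying the momentum equation by $V$ and integrating by parts, we obtain
\be\label{tested}
\la\eta|\nabla u|^2\ra=\Ra\la\eta u_2T\ra-\la\nabla u:W\ra+\Pra^{-1}\left\la(u\otimes u):W-\tfrac12\eta'u_2|u|^2\right\ra .
\ee
Since $\overline{u_2T}=\Nu+\overline T{}'$, $\overline T(0)=1$ and $\overline T\leq1$,
$$
\la\eta u_2T\ra=\Nu\int_0^1\eta\d y-1-\int_0^1\eta'\,\overline T\d y\leq(j+1)\Gamma\,\Nu\leq2j\Gamma\,\Nu .
$$
By (\ref{sobolev}) and H\"older's inequality, the second term on the right of (\ref{tested}) is $\lesssim D_j$ in modulus. The last mean value is $\lesssim\Gamma^{-2}\cdot\Gamma^2(\Gamma D_j)^{3/2}$ in modulus. So, with an absolute constant $C_1$,
\be\label{recursion}
E_j\leq2j\Gamma P+C_1D_j+C_1\Pra^{-1}(\Gamma D_j)^{3/2},\qquad1\leq j<J .
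\ee
Put
$$
B_j:=2j\Gamma P+2C_1\Gamma P+C_1\Pra^{-1}(2\Gamma^2P)^{3/2}.
$$
We claim that $E_j\leq B_j$ for $1\leq j\leq J$. By (\ref{energy}), $E_J\leq P\leq B_J$. Suppose that $E_{j+1}\leq B_{j+1}$ but $E_j>B_j$. Then $D_j<B_{j+1}-B_j=2\Gamma P$, and (\ref{recursion}) gives $E_j\leq B_j$, a contradiction. The claim follows by downward induction, and the case $j=1$ is the lemma. \hfill$\square$

\medskip
\noindent{\bf Proof of Theorem \ref{main}:} We may assume that $\Nu>64$. By Remark \ref{heat}, Theorem \ref{flux} applies with $\Phi=\Nu$ and $K=1$. From (\ref{five}) and (\ref{energy}) we get
\be\label{basic}
\Nu^4\leq2^{17}(n/\Gamma)^2\,\Ra ,
\ee
which proves (\ref{quarter}) because $2^{17/4}<20$. Next, (\ref{narrow}) and (\ref{energy}) give $\Nu-1\leq(\Gamma/2\pi)^4\Ra\,(\Nu-1)$, that is,
\be\label{width}
\Gamma\geq2\pi\,\Ra^{-1/4}.
\ee
Inserting this into (\ref{basic}) and using $20/\sqrt{2\pi}<8$, we obtain (\ref{threeeighths}). If (\ref{cross}) holds only on $(1/4,1/2)$, then (\ref{four}) with $h=1/2$ and (\ref{energy}) give $\Nu^3\leq2^{11}(n/\Gamma)^2\Ra$. This proves (\ref{third}).

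It remains to prove (\ref{prandtl}). If $\Gamma>1$, it follows from (\ref{quarter}). If $\Gamma<64/\Nu$, then $\Nu\lesssim\Ra^{1/4}$ by (\ref{width}), which is again sufficient. So let $64/\Nu\leq\Gamma\leq1$. By (\ref{five}) and Lemma \ref{local},
$$
\Gamma^2\,\Nu^5\lesssim n^2E(\Gamma)\lesssim n^2\,\Gamma\,\Ra\,\Nu+n^2\,\Pra^{-1}\Gamma^3(\Ra\,\Nu)^{3/2}.
$$
If the first term on the right is the larger one, then (\ref{width}) gives
$$
\Nu^4\lesssim n^2\,\Ra/\Gamma\lesssim n^2\,\Ra^{5/4}.
$$
Otherwise $\Nu^{7/2}\lesssim n^2\,\Pra^{-1}\Gamma\,\Ra^{3/2}$. By (\ref{basic}) we have $\Gamma\lesssim n\,\Ra^{1/2}\Nu^{-2}$, and therefore
$$
\Nu^{11/2}\lesssim n^3\,\Pra^{-1}\Ra^2 .
$$
In both cases (\ref{prandtl}) follows. \hfill$\square$

\end{document}
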